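\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\pbz}{\partial_{\bar z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}

\begin{document}

\title[Poincar\'e estimate for quadratic differentials]
{A short proof of the uniform Poincar\'e estimate\\ for quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rupflin and Topping showed that on a closed hyperbolic surface the
non-holomorphic part of a quadratic differential is controlled in $L^1$ by its
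antiholomorphic derivative, with a constant depending only on the genus. We
derive this directly from the Cauchy formula on the universal cover. The proof
gives the constant $2\sqrt2$, which is the smallest that works in every genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,c)$ be a closed Riemann surface of genus $\gamma\geq2$ and let $g$ be its
conformal metric of curvature $-1$. In a complex coordinate $z=x+iy$ we write
$g=\rho^2dz\,d\bar z$, $dA=dx\,dy$ and $dv_g=\rho^2dA$. We denote by $\Qu(M,c)$
the space of smooth quadratic differentials $\Psi=\psi\,dz^2$, and by $\Hol(M,c)$
the finite dimensional subspace on which the antiholomorphic derivative
$$\bar\partial\Psi=\pbz\psi\;d\bar z\otimes dz^2$$
vanishes. Tensors are normalised as in \cite{R-T-P}, so that
\begin{equation}\label{eq:norms}
\abs{\Psi}=2\rho^{-2}\abs{\psi},\qquad
\abs{\bar\partial\Psi}=2\sqrt2\,\rho^{-3}\abs{\pbz\psi},\qquad
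\langle\psi\,dz^2,\phi\,dz^2\rangle_{L^2}=4\int_M\psi\,\bar\phi\,\rho^{-2}dA .
\end{equation}
This inner product determines the orthogonal projection
$P_g:\Qu(M,c)\to\Hol(M,c)$.

The classical Poincar\'e inequality for functions deteriorates as a surface
develops a thin separating neck. Rupflin and Topping \cite[Theorem 1.1]{R-T-P}
discovered that its analogue for quadratic differentials does not. The purpose of
this note is to give an elementary proof of their theorem, in the following
explicit form.

\begin{thm}\label{thm:main} (Main theorem.)
On every closed Riemann surface $(M,c)$ of genus at least two, with hyperbolic
metric $g$, every $\Psi\in\Qu(M,c)$ satisfies
\begin{equation}\label{est:main}
\norm{\Psi-P_g(\Psi)}_{L^1(M,g)}\leq2\sqrt2\;\norm{\bar\partial\Psi}_{L^1(M,g)}.
\end{equation}
\end{thm}

An estimate of this type first appeared in \cite[Lemma 2.1]{R-T}, in the study of
the Teichm\"uller harmonic map flow, with a constant depending on the genus and on
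a lower bound for the lengths of closed geodesics. The second dependence was
removed in \cite{R-T-P} by a contradiction argument. That argument uses
Deligne--Mumford compactness, the description in \cite{R-T-Z} of holomorphic
quadratic differentials on degenerating surfaces, and a detailed analysis of
collars. It gives no value for the constant.

The other closely related work that we know of is due to Astorg. He proved that
the hyperbolic length of a quasiconformal vector field $\xi$ on $M$ is at most
$4\norm{\bar\partial\xi}_{L^\infty}$ \cite[Theorem A]{As1}, and used this by
duality to bound solutions of the $\bar\partial$-equation for quadratic
differentials in $L^1$ \cite[Section 3]{As2}. Duality controls the $L^1$ distance
from $\Psi$ to $\Hol(M,c)$. To reach $\Psi-P_g(\Psi)$ one needs in addition an
$L^1$ bound for $P_g$, as provided by \cite[Proposition 4.10]{R-T-N} or,
independently of the genus, by the reproducing formula of Bers \cite{Bers}. So the
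existence of some genus-independent constant can be assembled from known results.
Our proof uses none of these results and no duality, and it gives the best
constant.

\begin{prop}\label{prop:sharp}
If \eqref{est:main} holds on all closed hyperbolic surfaces with a constant $C$ in
place of $2\sqrt2$, then $C\geq2\sqrt2$.
\end{prop}

This is seen from an example, which plays no role in the proof of Theorem
\ref{thm:main}. Fix $R\in(0,1)$. The regular hyperbolic $4\gamma$-gon with angle
sum $2\pi$ has inradius $\operatorname{arcosh}(\cot\frac{\pi}{4\gamma})$. For large
$\gamma$, the closed surface glued from it therefore contains an isometric copy of
the disc $\{\abs z<R\}$ with $\rho=2/(1-\abs z^2)$. Let
$\chi\in C_c^\infty(0,R)$ increase from $0$ to $1$ on $(0,\varepsilon)$, equal $1$
on $[\varepsilon,R-\varepsilon]$, and then decrease to $0$. Put
$\Psi=\chi(\abs z)z^{-1}dz^2$ on this disc and $\Psi=0$ elsewhere. For holomorphic
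$\phi$, the function $\bar\phi/z=\overline{z\phi}/\abs z^2$ has mean zero on each
circle about the origin, so $P_g(\Psi)=0$. Since
$\pbz\psi=\chi'(\abs z)/(2\abs z)$, we find as $\varepsilon\downarrow0$ that
$$\norm{\Psi}_{L^1}=4\pi\int_0^R\chi\,dr\to4\pi R,\qquad
\norm{\bar\partial\Psi}_{L^1}=\sqrt2\,\pi\int_0^R(1-r^2)\abs{\chi'}\,dr
\to\sqrt2\,\pi(2-R^2).$$
Hence $C\geq2\sqrt2\,R/(2-R^2)$, and we let $R\uparrow1$.

To prove Theorem \ref{thm:main} we lift $\Psi$ to the unit disc, where short
geodesics cannot be seen, and apply the Cauchy formula to $(1-\abs z^2)^3\psi$.
The weight removes the boundary term. Differentiating the weight produces one
extra term, but this is a multiple of the inner product of $\Psi$ with a
holomorphic quadratic differential on $M$, and so vanishes when $P_g(\Psi)=0$
(Lemma \ref{lemma:orth}). What is left bounds $\abs\Psi$ pointwise by an average
of $\abs{\bar\partial\Psi}$ against a fixed kernel of mass $2\sqrt2$ (Lemma
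\ref{lemma:pointwise}), and it only remains to integrate.

Each of these tools is classical. The weighted Cauchy formula is the
one-dimensional case of the formulas of Charpentier \cite{Ch} and
Berndtsson--Andersson \cite{B-A}. Lemma \ref{lemma:orth} is Petersson's unfolding
of a Poincar\'e series, see \cite{Bers}, and the final integration is Schur's test
for a point-pair invariant. Our contribution is only the observation that together
they give \eqref{est:main}. Everything that we need beyond uniformisation and the
ordinary Cauchy formula is proved below.

\section{Proof of the main result}

Neither side of \eqref{est:main} changes if we subtract $P_g(\Psi)$ from $\Psi$,
so we assume from now on that $P_g(\Psi)=0$.

Choose a holomorphic covering of $M$ by the unit disc $\D$, with deck group
$\Gamma$, and a Borel set $F\subset\D$ that meets each $\Gamma$-orbit exactly once.
The metric $g$ lifts to the Poincar\'e metric, with $\rho=2/(1-\abs z^2)$, area
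element $dv=\rho^2dA$ and distance $d$. The differential $\Psi$ lifts to
$\psi\,dz^2$, and
\begin{equation}\label{eq:inv}
\psi=(\psi\circ T)\,(T')^2,\qquad\rho=(\rho\circ T)\,\abs{T'}
\qquad\text{for all }T\in\Gamma.
\end{equation}
By \eqref{eq:norms}, the pointwise norms lift to the $\Gamma$-invariant functions
\begin{equation}\label{eq:lifted}
\abs{\Psi}=\tfrac12(1-\abs z^2)^2\abs{\psi},\qquad
\abs{\bar\partial\Psi}=\tfrac1{2\sqrt2}(1-\abs z^2)^3\abs{\pbz\psi}.
\end{equation}
Both are bounded on $\D$ because $M$ is compact. The size of these bounds will not
enter any estimate.

Let $k(w,z)\geq0$ be the function of $d(w,z)$ that is determined by
$$k(0,z)\,dv(z)=\frac{\sqrt2}{\pi}\,\frac{dA(z)}{\abs z}.$$
Then $k$ is symmetric and invariant under isometries, so for every $w\in\D$
\begin{equation}\label{eq:mass}
\int_\D k(w,z)\,dv(z)=\frac{\sqrt2}{\pi}\int_\D\frac{dA}{\abs z}=2\sqrt2.
\end{equation}
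The theorem is a consequence of the following pointwise estimate.

\begin{lemma}\label{lemma:pointwise}
If $\Psi\in\Qu(M,c)$ and $P_g(\Psi)=0$, then for every $w\in\D$
$$\abs{\Psi}(w)\leq\int_\D k(w,z)\,\abs{\bar\partial\Psi}(z)\,dv(z).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrate over $w\in F$ and split $\D$ into the sets $T(F)$, $T\in\Gamma$. As
$k(w,Tz)=k(T^{-1}w,z)$ and all integrands are nonnegative, \eqref{eq:mass} gives
\begin{align*}
\norm{\Psi}_{L^1(M,g)}
&\leq\sum_{T\in\Gamma}\int_F\int_F k(T^{-1}w,z)\,
      \abs{\bar\partial\Psi}(z)\,dv(z)\,dv(w)\\
&=\int_F\Big(\int_\D k(w,z)\,dv(w)\Big)\abs{\bar\partial\Psi}(z)\,dv(z)
=2\sqrt2\;\norm{\bar\partial\Psi}_{L^1(M,g)}.\qedhere
\end{align*}
\end{proof}

The hypothesis $P_g(\Psi)=0$ enters the proof of Lemma \ref{lemma:pointwise} only
through the vanishing of one integral.

\begin{lemma}\label{lemma:orth}
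If $\Psi\in\Qu(M,c)$ and $P_g(\Psi)=0$, then its lift $\psi\,dz^2$ under any
holomorphic covering $\D\to M$ satisfies
$$\int_\D(1-\abs z^2)^2\,\psi\,dA=0.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:pointwise}]
By precomposing the covering with an automorphism of $\D$ that sends $0$ to $w$,
we may assume that $w=0$. Set $f=(1-\abs z^2)^3\psi$, so that
$$\pbz f=(1-\abs z^2)^3\,\pbz\psi-3z\,(1-\abs z^2)^2\,\psi .$$
By \eqref{eq:lifted}, $\pbz f$ is bounded and $f\to0$ uniformly as $\abs z\to1$.
We may thus let $r\uparrow1$ in the Cauchy formula
$$f(0)=\frac1{2\pi}\int_0^{2\pi}f(re^{it})\,dt
-\frac1\pi\int_{\abs z<r}\frac{\pbz f}{z}\,dA$$
to obtain
$$\psi(0)=\frac3\pi\int_\D(1-\abs z^2)^2\,\psi\,dA
-\frac1\pi\int_\D(1-\abs z^2)^3\,\frac{\pbz\psi}{z}\,dA .$$
The first integral is zero by Lemma \ref{lemma:orth}. Using \eqref{eq:lifted}
again, we conclude that
\[
\abs{\Psi}(0)=\tfrac12\abs{\psi(0)}
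\leq\frac{\sqrt2}{\pi}\int_\D\abs{\bar\partial\Psi}(z)\,\frac{dA(z)}{\abs z}
=\int_\D k(0,z)\,\abs{\bar\partial\Psi}(z)\,dv(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:orth}]
Consider the Poincar\'e series $\theta=\sum_{T\in\Gamma}(T')^2$. Each point of
$\D$ lies in an open disc $B$ whose images $T(B)$, $T\in\Gamma$, are pairwise
disjoint, and then
$$\sum_{T\in\Gamma}\int_B\abs{T'}^2dA=\sum_{T\in\Gamma}\int_{T(B)}dA\leq\pi.$$
By the mean value inequality for the holomorphic functions $(T')^2$, the series
converges absolutely and locally uniformly, so $\theta$ is holomorphic. The chain
rule gives $(\theta\circ S)(S')^2=\theta$ for $S\in\Gamma$. Hence $\theta\,dz^2$
descends to an element $\Theta\in\Hol(M,c)$.

By \eqref{eq:inv} we have
$\psi\,\overline{(T')^2}\,\rho^{-2}=\big((\psi\rho^{-2})\circ T\big)\abs{T'}^2$,
and therefore
$$0=\langle\Psi,\Theta\rangle_{L^2}
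=4\sum_{T\in\Gamma}\int_F\big((\psi\rho^{-2})\circ T\big)\abs{T'}^2dA
=4\int_\D\psi\,\rho^{-2}dA=\int_\D(1-\abs z^2)^2\,\psi\,dA .$$
Sum and integral may be exchanged here because $\psi\rho^{-2}$ is bounded and
$\sum_T\int_F\abs{T'}^2dA=\pi$.
\end{proof}

\begin{rmk}
Estimate \eqref{est:main} also holds, with the same constant, if both norms are
taken in $L^p$, $1<p\leq\infty$. For $p=\infty$ this is immediate from Lemma
\ref{lemma:pointwise} and \eqref{eq:mass}. For finite $p$, H\"older's inequality
turns the lemma into
$$\abs\Psi^p(w)\leq(2\sqrt2)^{p-1}\int_\D k(w,z)\,
\abs{\bar\partial\Psi}^p(z)\,dv(z),$$
which we integrate over $F$ as before.
\end{rmk}

\end{document}
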